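# Generalized Lyapunov exponents in quantal distribution dynamics: growth, break times and saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the classical spectrum of generalized Lyapunov exponents $\lambda_\gamma$ controls the growth of structure in a quantal distribution. The results hold for every order $\gamma>0$ and for smooth driven systems with one degree of freedom whose classical map acts on the torus. No hyperbolicity is assumed. On the exponential scale, the quantal gradient moment $\chi_\gamma$ never outgrows $e^{\lambda_\gamma n}$. It follows this law until the time $\ln(1/\hbar)/P'(\gamma^-)$, where $P(\gamma)=\gamma\lambda_\gamma$, and no longer. Afterwards it is bounded by a Legendre transform of $P$, which it attains where $P$ is differentiable and strictly convex. The single quantity $\chi_2$ then reveals all the exponents of order below 2 on its way to saturation.

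---

Pattanayak and Brumer [1] proposed detecting chaos through the gradient of an evolving phase-space distribution. They argued that its $L^\gamma$ mean $\chi_\gamma$ grows at the generalized Lyapunov exponent $\lambda_\gamma$ [2], and that the quantal $\chi_2$ inherits this growth as $\hbar\to0$. Their quantal evidence was numerical and concerned the cat map, for which all $\lambda_\gamma$ coincide. The quantal $\chi_2^2$ is now known as an out-of-time-order correlator. Such correlators have been computed for the kicked rotor [3] and found to grow near isolated saddles [4]. Pappalardi and Kurchan [5] introduced quantal exponents of all orders, taking exponential growth until the time $\ln(1/\hbar)/\lambda_\gamma$ as a hypothesis. The rigorous results known to us let $\hbar\to0$ at fixed time [6], stop at a fraction of the Ehrenfest time of the most unstable orbit [7], or require uniform hyperbolicity [8].

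Here we prove the correspondence for every order, allowing islands and homoclinic tangencies, and find exactly when it ends. We obtain (1) a bound valid at all times, (2) the growth rate and its break time, and (3) the law that replaces exponential growth after the break.

Let $H(t,x)$, with $x=(q,p)\in\mathbb R^2$, have period one in $t$. It is piecewise continuous in $t$ and smooth in $x$, with bounded derivatives of every order $\ge2$. We assume that its period map $f$ descends to the torus $\mathbb R^2/\mathbb Z^2$. This includes the standard map, the kicked Harper map, and cat maps with their smooth Hamiltonian perturbations. Fix $\kappa\ge1$ so that the flow satisfies $\|Df^t\|\le e^{\kappa|t|}$.

Let $U$ be the Weyl-quantized period propagator on $L^2(\mathbb R)$. Let $\hat\rho$ be the Weyl quantization of a real Schwartz function $\rho$, and set $\hat\rho_n=U^n\hat\rho U^{-n}$. Since $q$ and $p$ are angles, we differentiate with $e_1=e^{2\pi i\hat q}$ and $e_2=e^{2\pi i\hat p}$ and define

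$$\chi_\gamma(n)^\gamma=\hbar^{1-\gamma}\sum_{j=1}^2{\rm Tr}\,\big|[e_j,\hat\rho_n]\big|^\gamma .\tag{1}$$

We have dropped the time-independent normalization of Ref. [1]. For $\gamma=2$, Eq. (1) weights the Fourier mode $k$ of the Wigner function by $\sum_j\sin^2(\pi\hbar k_j)/(\pi\hbar)^2$. This is the weight $|k|^2$ of Ref. [1] when $|k|\ll1/\hbar$.

For an ergodic measure $\mu$ of the torus map, let $h_\mu$ be its entropy and $\lambda(\mu)\ge0$ its larger Lyapunov exponent. Put

$$P(\gamma)=\sup_\mu\,[h_\mu+(\gamma-1)\lambda(\mu)],\qquad \lambda_\gamma=\frac{P(\gamma)}\gamma,\qquad \tau_\gamma=\frac1{P'(\gamma^-)} .\tag{2}$$

The function $P$ is convex. Pesin's formula and Ruelle's inequality give $0\le P(\gamma)\le\kappa\gamma$. Equation (2) is the familiar thermodynamic expression for the classical exponents [2], and we check below that it applies here.

Call $\rho$ *spanning* if, for each $x$, the vectors $\nabla\rho(x+j)$, $j\in\mathbb Z^2$, span the plane. Every Gaussian is spanning.

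**Theorem.** *Let $\gamma>0$.*

*(1) For $0<\nu\le\gamma$ and $\delta>0$ there is $C$ such that, for all small $\hbar$ and all $n\ge0$,*

$$\chi_\gamma(n)^\gamma\le C\,\hbar^{\nu-\gamma-\delta}\,e^{n[P(\nu)+\delta]} .\tag{3}$$

*Now let $\rho$ be spanning, let $\hbar\to0$ with $n/\ln(1/\hbar)\to\tau>0$, and put $E=\ln\chi_\gamma(n)^\gamma/\ln(1/\hbar)$.*

*(2) Suppose $P(\gamma)>0$. If $\tau<\tau_\gamma$, then $E\to\tau P(\gamma)$. If $\tau>\tau_\gamma$, then $\limsup E<\tau P(\gamma)$.*

*(3) If $\tau=\tau_\nu$ with $0<\nu\le\gamma$, and $P$ is not affine on any interval with right endpoint $\nu$, then $E\to\tau P(\nu)+\gamma-\nu$.*

The proof writes $\hat\rho_n$ as a sum of operators, each smooth on a thin curved box in phase space. A box is cut when it grows long and is set aside when its area approaches $\hbar$. The cost of cutting is a classical quantity, which we estimate first. The estimate uses Yomdin's reparametrization [9], which also underlies the known case $\gamma=1$ [10]. It also uses the observation of Refs. [11,12] that a curve gains no complexity while its stretching stays below an earlier maximum. We write $S_k\varphi=\sum_{i<k}\varphi\circ f^i$.

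**Lemma 1.** *Given $\gamma,\delta>0$, there are $r$, $C$ and a continuous $\varphi\ge0$ on the torus, with $\|Df^k\|\le Ce^{S_k\varphi}$ for all $k\ge0$, such that the following holds. Let $M\ge1$, and let $\sigma:[0,1]\to\mathbb R^2$ have its first $r$ derivatives bounded by 1. Then $[0,1]$ can be partitioned into intervals $I$, with $|I|\,|(f^k\sigma)'|\le C$ on $I$ for $0\le k\le M$, such that*

$$\sum_I w_I\le Ce^{M[P(\gamma)+\delta]} .\tag{4}$$

*For $\gamma\le1$ the weight is $w_I=\max(|I|,s_\sigma)^{1-\gamma}$, where $s_\sigma=\min(1,e^{-\kappa M}/\max|\sigma'|)$. For $\gamma>1$ it is $w_I=\max_I e^{(\gamma-1)S_M\varphi\circ\sigma}$.*

*Proof.* Call a curve *short* on an interval if, after that interval is rescaled to $[0,1]$, its first $r$ derivatives are bounded by $\varepsilon$. A fixed number of cuts makes $\sigma$ short. Let $g=f^m$. If $\sigma$ is short on $[0,1]$ and $\varepsilon$ is small enough, the first $r$ derivatives of $g\sigma$ are bounded by $2e^{\kappa m}\varepsilon$. We claim that each of the sets

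$$\{t:|g\sigma(t)-y|\le\varepsilon\},\qquad\{t:|(g\sigma)'(t)|\le\varepsilon\}\tag{5}$$

is covered by $C_re^{\kappa m/(r-1)}$ intervals on which $g\sigma$ is short.

Cut $[0,1]$ into $\lceil(2e^{\kappa m})^{1/(r-1)}\rceil$ equal parts. On each, let $Q$ be the Taylor polynomial of $g\sigma$ of degree $r-1$. The remainder is short there, and it and its first derivative are at most $\varepsilon$. The sets (5) therefore lie in $\{|Q-y|\le2\varepsilon\}$ and $\{|Q'|\le2\varepsilon\}$. Each of these has at most $2r$ components. On a component $J$, Markov's inequality gives $|J|^j|Q^{(j)}|\le C_r\varepsilon$ for $j\ge1$. A bounded number of further cuts proves the claim. Choose $r$, and then $m$, so that the count is at most $e^{\delta m}$.

We also use the variational principle [13]. For a continuous map of a compact metric space, the pressure $\Pi$ of a continuous function $\phi$ is the supremum of $h_\mu+\int\phi\,d\mu$ over ergodic measures. For any fixed radius, the space is covered by Bowen balls of length $M$ whose centers satisfy $\sum e^{S_M\phi}\le Ce^{M(\Pi+\delta)}$.

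Take $\varphi=m_0^{-1}\ln\|Df^{m_0}\|$, and suppose first that $\gamma>1$. Along $m_0=2^i$, the functions $h_\mu+(\gamma-1)\int\varphi\,d\mu$ decrease to $h_\mu+(\gamma-1)\lambda(\mu)$. They are upper semicontinuous, since $f$ is $C^\infty$ [14]. Hence the pressure of $(\gamma-1)\varphi$ is at most $P(\gamma)+\delta$ for large $m_0$. Apply the claim repeatedly to the first set in (5). This covers the part of $\sigma$ in one Bowen ball by $Ce^{\delta M}$ intervals on which all $g^i\sigma$, $im\le M$, are short. For small $\varepsilon$, $S_M\varphi$ on these intervals differs from its value at the center by at most $\delta M+C$. Summation gives Eq. (4), with a multiple of $\delta$.

For $\gamma\le1$, put $v_k=(f^k\sigma)'$, $G_k=\max(1,|v_0|,\dots,|v_k|)$ and $w_k=\ln(G_k/|v_k|)$. With $\phi(x,v)=\ln(|Df(x)v|/|v|)$, the triple of position, direction and $w_k$ evolves by

$$F(x,[v],w)=\big(fx,[Df\,v],\max(w-\phi,0)\big).$$

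Moreover, $\ln G_M$ is the Birkhoff sum of $\phi_+=\max(\phi-w,0)$. Collapse $w=\infty$ to a single fixed point, where $\phi_+=0$. Then $F$ and $\phi_+$ are continuous on a compact metrizable space.

The fixed point contributes zero to the pressure of $(\gamma-1)\phi_+$. Any other ergodic measure projects to an ergodic measure $\mu$ on the torus. It has the same entropy as $\mu$, because the fiber maps are circle homeomorphisms followed by monotone interval maps [15]. Since $\phi_+-\phi=w\circ F-w$, recurrence shows that $\phi_+$ and $\phi$ have equal integrals. This common value is a nonnegative Lyapunov exponent, so it is $\lambda(\mu)$. The pressure is thus at most $P(\gamma)$.

Take Bowen balls of $F$ with small radius. At each time $(i+1)m$, either all points of a ball have positions within $\varepsilon$ of the center, or all have $w\ge\kappa m$. In the first case we use the first set in (5). In the second,

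$$|v_{(i+1)m}|\le\max(1,|v_0|,|v_m|,\dots,|v_{im}|).$$

Shortness at the earlier times then places these points in the second set in (5), after rescaling. We again obtain $Ce^{\delta M}$ intervals per ball. Each satisfies $\max(|I|,s_\sigma)\le C/G_M$ at the points of the ball, where $\ln G_M$ varies by at most $\delta M$. Summation gives Eq. (4). Finally, shrinking the intervals to a partition does not increase their weights. ∎

We now introduce the quantal pieces. Write $a\lesssim b$ if $a\le C_\theta\hbar^{-\theta}b$ for every $\theta>0$, uniformly over the objects considered. A polynomial, in commuting or noncommuting variables, is *tame* if its degree is bounded and its coefficients are $\lesssim1$. An operator is *negligible* if its Schatten quasi-norm of order $\min(\gamma,1)$ is $O(\hbar^K)$, with $K$ as large as we require. Only boundedly many successive operations will be performed, so these notions are preserved.

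A *box* is a region $|u|,|v|\le1$, where

$$u=\frac{q-q_0}{\ell},\qquad v=\frac{p-\xi(q)}{b}$$

and $\xi$ is a real polynomial of bounded degree. Interchanging $q$ and $p$ gives the opposite *orientation*. We require that the diameter $d$ be $\lesssim1$ and that $\alpha=\hbar/(\ell b)\le1$. Thus $[\hat u,\hat v]=\pm i\alpha$, and $\alpha$ is the Planck constant of the box. Its *chord* is $\zeta=\alpha d$. A *dilate* of the box is a region $|u|,|v|\le R$ with $R\lesssim1$.

An operator $X$ is *adapted* to the box if

$$\big\|m_1\,{\rm ad}_{\hat u}^{\,i}\,{\rm ad}_{\hat v}^{\,k}(X)\,m_2\big\|\lesssim\alpha^{i+k}\tag{6}$$

for all $i,k\ge0$ and all monomials $m_1,m_2$ in $\hat u,\hat v$. This is an elementary local version of the calculi of Ref. [16]. It has three properties.

(a) Up to a negligible error, $X$ has rank $\lesssim1/\alpha$. Indeed, by Eq. (6) we may project onto $\hat u^2+\hat v^2\le R^2$ for a suitable $R\lesssim1$. Likewise we may insert a cutoff to $|u|\le R$.

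(b) If $Y$ is tame in $\hat u,\hat v$, the Leibniz rule shows that $YX$, $XY$ and $[Y,X]/\alpha$ are adapted. Hence $X$ is adapted to any box of equal area whose coordinates are tame in $\hat u,\hat v$. If $z$ is the center, $(\hat x-z)/d$ is tame. So each factor $\hat x-z$ costs $d$ and each commutator with $\hat x$ costs $\zeta$. In particular $\|[e_j,X]\|\lesssim\zeta\lesssim\alpha$, and by (a)

$${\rm Tr}\,|[e_j,X]|^\gamma\lesssim\alpha^{\gamma-1}.\tag{7}$$

(c) We can cut $X$. Choose finitely many marked values of $u$, a small ratio $\theta$, and $s_*$ with $\max(\alpha,b/d)\le s_*\le1$. On $|u|\le R$ take a smooth partition of unity whose bumps have local scale

$$s=\min\{1,\max[s_*,\ \theta\,{\rm dist}(u,\text{marks})]\}.$$

There are $\lesssim1/\theta$ bumps between consecutive marks. Multiplying $X$ on the left by the bump centered at $u_*$ gives an operator adapted to the box with coordinates $u_1=(u-u_*)/s$ and $v$. To check Eq. (6), commute each factor $\hat u_1$ onto the bump, where it is bounded. Every commutator costs at most $\alpha/s\le1$. The new box has $s$ times the old area, diameter $\lesssim sd$, and chord $\lesssim\zeta$.

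Translations, axis scalings, quarter turns and the shears $e^{-iS(\hat q)/\hbar}$, with $S$ polynomial, transport boxes and adapted operators exactly, provided the box has the orientation matching the shear. The next lemma changes the orientation, even when the box is folded.

**Lemma 2.** *Fix $\omega>0$. Up to a negligible error, an adapted operator is a sum of $\lesssim\hbar^{-\omega}$ operators adapted to new boxes. Each new box has no larger area and has chord $\lesssim\zeta$, and its dilates lie in dilates of the old box. Either it has $\alpha'=1$, or it has the opposite orientation and $b'\le\ell$.*

*Proof.* Mark the real parts of the zeros of $\xi'$, and cut with $\theta=\hbar^\omega$ and $s_*=\max(\alpha,b/d)$. A piece with $s=\alpha$ has $\alpha'=1$. For another piece, centered at $(q_1,p_1)$, write $\xi-p_1=\sum_{k\ge1}c_ku_1^k$.

If $s=b/d$, all $|c_k|\lesssim b$. Otherwise $s\le\theta\,{\rm dist}$, and factoring $\xi'$ gives $|c_k|\le C\theta^{k-1}|c_1|$. Whenever all $|c_k|\lesssim b$, take $u'=(p-p_1)/b$ and $v'=u_1$.

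There remains the case $|c_1|>b$ with $|c_k|\le C\theta^{k-1}|c_1|$. Put $g=(\xi-p_1)/c_1$ and $t=b/c_1$, so that $\hbar\lesssim|t|\le1$. Let $G$ be the Taylor polynomial of $g^{-1}$ of degree $\lceil2/\omega\rceil$. The coefficients of $G\circ g-{\rm id}$ and $g\circ G-{\rm id}$ are $O(\hbar^2)$. Take

$$u'=g(u_1)+tv=\frac{p-p_1}{c_1},\qquad v'=\frac{u_1-G(u')}{t}.$$

Expanding $G(g(\hat u_1)+t\hat v)$ in $t$, without reordering any factors, shows that $\hat v'$ is tame in $\hat u_1,\hat v$. The inverse relations are tame in the same way.

In both constructions the new box has the area of the piece, the opposite orientation, and $b'\le s\ell$. Properties (b) and (c) give the assertions. ∎

To use this lemma we replace the propagator, locally, by boundedly many shears. Let $N$ be a small fixed multiple of $\ln(1/\hbar)$, rounded to an integer, and put $\eta=e^{-5\kappa N}$. A vector $\psi$ *lies within $\zeta$ of $z$* if $\|m\psi\|\lesssim\zeta^{\deg m}$ for all monomials $m$ in $\hat x-z$.

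**Lemma 3.** *Given $K$, there is $J$ with the following property. For each $z$ and $0\le k\le N$ there is a unitary $V$ composed, in order, of the translation by $-z$, $J$ polynomial shears of bounded degree in various directions, the metaplectic operator of $Df^k(z)$, and the translation by $f^kz$, such that:*

*(i) $\|(U^k-V)\psi\|=O(\hbar^K)$ if $\psi$ lies within $\eta$ of $z$.*

*(ii) On discs of radius $\lesssim\eta$ the classical shears have bounded Lipschitz constants, and the classical map of $V$ is within $\hbar^{1/2}$ of $f^k$.*

*(iii) If $\psi$ lies within $\zeta$ of $z$, with $\hbar^{1/2}\le\zeta\le\eta$, then $V\psi$ lies within $\|Df^k(z)\|\zeta$ of $f^kz$, and*

$$\big\|V^{-1}(\hat x-f^kz)V\psi-Df^k(z)(\hat x-z)\psi\big\|\lesssim\zeta^2/\eta .$$

*Proof.* Remove the translations, a phase and the metaplectic factor, as in wave-packet propagation [17]. The remaining Hamiltonian vanishes to third order at the origin. Its derivatives of order $i\ge3$ are $O(e^{i\kappa N})$.

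Rescale $x=\varrho y$, with $\varrho=e^{-4\kappa N}$. Planck's constant becomes $\hbar_1=\hbar/\varrho^2$, and the states of interest have $|y|\lesssim\eta_1=e^{-\kappa N}$, with $\hbar_1\le\eta_1^2$. The rescaled Hamiltonian $H_1$ has derivatives of order $\ge3$ of size $O(e^{-\kappa N})$, so their time integrals are bounded.

Give $\hbar_1^iy^\beta$ the weight $2i+|\beta|$. The polynomials with weights from 3 to $r$ have a basis $g_1,\dots,g_J$ of the form $\hbar_1^i(l\cdot y)^a$, with $l$ a vector and $a\ge0$ an integer. Following Wei and Norman [18], consider

$$\mathcal R(t)=\prod_{j=1}^J\exp[-ic_j(t)\hat g_j/\hbar_1],\qquad c_j(0)=0.$$

Its generator is a polynomial of bounded degree. It equals $\sum\dot c_jg_j$ plus commutator terms, and the commutator of weights $w,w'\ge3$, divided by $\hbar_1$, has weight $w+w'-2>\max(w,w')$. Matching the generator to $H_1$ through weight $r$ is therefore a triangular system for the $c_j$. Its solution has $\int|\dot c_j|\,dt\le C$.

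Now $\mathcal R^{-1}\hat y\mathcal R$ equals $\hat y$ plus a polynomial with bounded coefficients and weights $\ge2$. This proves (iii), since $e^{\kappa N}/\varrho=1/\eta$. It also shows that $\mathcal R(t)\psi$ stays within $\eta_1$ of the origin.

The difference of the two generators consists of terms of weight $>r$ and a Taylor remainder $\sum_{|\beta|=r+1}y^\beta b_\beta(y)$, where the $b_\beta$ are bounded with all derivatives. Duhamel's formula and the Calderón–Vaillancourt theorem bound the error by $\lesssim\hbar_1^{-1}\eta_1^{r+1}$. This gives (i) for large $r$.

The same matching at $\hbar_1=0$ is the classical one. The classical maps thus differ by $\lesssim\hbar_1+\eta_1^r$ in $y$, which gives (ii). ∎

We can now prove Eq. (3). Since the commutator is bounded, it suffices to take $\nu=\gamma$. By (a), $\chi_\gamma^\gamma\lesssim\hbar^{-\gamma}$ at all times, so we may assume $n\le(\gamma/\delta)\ln(1/\hbar)$.

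Divide time into windows of length $M$, a small fixed multiple of $\ln(1/\hbar)$. Divide each window into blocks of length $N$, with $N/M$ so small that $\eta^{-1}\le e^{\delta M}$. The last window and block may be shorter. Put $\ell_0=\eta e^{-\kappa M}$. This is an arbitrarily small positive power of $\hbar$. The parameters are chosen in the order $M,N,K,J,\omega$. We take $\omega$ so small that all uses of Lemma 2 in one window multiply the number of terms by at most $e^{\delta M}$.

A partition of unity writes $\hat\rho$, up to a negligible error, as $\lesssim\ell_0^{-2}$ operators adapted to squares with $\ell=b=\ell_0$. Areas will never increase. As soon as a box has $\alpha\ge\ell_0$, we *retire* its operator and cut it no further. Every other operator enters a window with $d\lesssim\eta$ and is treated in three steps.

First, we arrange that $b\le\ell_0$. If this fails, then $\ell\le\ell_0$, and Lemma 2 achieves it.

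Second, we apply Lemma 1 to the central curve $v=0$, $|u|\le R$, rescaled to $[0,1]$. We mark the endpoints of the intervals and cut with $\theta=\eta$ and $s_*=\min(1,\ell_0/d)$. This is allowed, since $s_*\ge\max(\alpha,b/d)$. Each interval $I$ produces $\lesssim\eta^{-1}$ pieces, of scale $s\lesssim\max(|I|,s_\sigma)$.

The classical images of every dilate of a piece have diameter $\lesssim\eta$ throughout the window. If $s=s_*$, this holds because the initial diameter is $\lesssim\ell_0$. Otherwise the central curve of the dilate stays inside $I$ and occupies a fraction $\lesssim\eta$ of it, so Lemma 1 applies. The thickness $b\le\ell_0$ contributes at most $\lesssim\eta$.

Third, we propagate each piece block by block, using Lemma 3 along the orbit $z_l=f^{lN}z$ of its center. The matrix $Df^N(z_l)$ is an axis scaling between two rotations. Each rotation is a product of boundedly many quarter turns and bounded linear shears. We apply Lemma 2 before each shear when necessary.

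The dilates of every descendant lie in the image of a dilate of the piece. By Lemma 3(ii) and $\hbar^{1/2}e^{\kappa M}\le\eta$, they remain within $\lesssim\eta$ of $z_l$ at the block times. Thus Lemma 3(i) applies on both sides of each operator, and the next window again starts with $d\lesssim\eta$. The total number of terms is at most $\hbar^{-C}$ with $C$ independent of $K$, so the errors sum to a negligible operator.

Within a window, an interval $I$ has $\lesssim e^{2\delta M}$ descendants, including retired ones. Relative to the operator that entered the window, they satisfy

$$\frac{\alpha}{\alpha'}\lesssim\max(|I|,s_\sigma),\qquad \frac{\zeta'}{\zeta}\lesssim\prod_l\|Df^N(z_l)\|\lesssim e^{S_M\varphi(z)} .$$

The second bound holds because cutting does not increase the chord, while a linear map or shear multiplies it by at most its Lipschitz constant.

Give each box the weight $\alpha^{\gamma-1}$ if $\gamma\le1$, and $\zeta^{\gamma-1}$ if $\gamma>1$. By Eq. (4), one window multiplies the total weight by $\lesssim e^{M[P(\gamma)+C\delta]}$. The sum over all retired boxes and all boxes present at time $n$ therefore satisfies

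$$\sum\text{weights}\lesssim\ell_0^{-C}\,\hbar^{\gamma-1}e^{n[P(\gamma)+C\delta]} .\tag{8}$$

For $\gamma\le1$ this finishes the estimate, because ${\rm Tr}|\cdot|^\gamma$ is subadditive [19]. An unretired operator contributes at most its weight, by Eq. (7). A retired one has rank $\lesssim1/\alpha$ and norm $\lesssim1$ forever, so it contributes $\lesssim1/\alpha\le\ell_0^{-\gamma}\alpha^{\gamma-1}$.

For $\gamma>1$, each final term $X$ has $\|[e_j,X]\|_1\lesssim1/\ell_0$, by the same two bounds. We assign it a final chord $\zeta^*$, equal to $\zeta$ if it is unretired.

A retired operator is localized on both sides within $d\le\zeta/\ell_0$ of a point. The rest of its block enlarges this radius by $\lesssim e^{\kappa N}$. By Lemma 3(iii), each later block multiplies the radius by $\|Df^N\|$, for as long as it stays below $\eta$. Let $\zeta^*$ be the resulting product at time $n$. Lemma 1 for a constant curve gives $\|Df^N\|^{\gamma-1}\le Ce^{N[P(\gamma)+\delta]}$. Hence Eq. (8) also holds with the weights $(\zeta^*)^{\gamma-1}$. Whenever $\zeta^*\le\eta$, each commutator of $X$ with $\hat x$ costs $\lesssim\zeta^*$, after removal of a negligible error.

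Let $k$ be a Schwartz function whose Fourier transform equals one near the origin, and define

$$\mathcal L_sX=\int k(y)\,e^{iy\cdot\hat x/s}Xe^{-iy\cdot\hat x/s}\,d^2y .$$

Integration by parts gives $\|[e_j,\mathcal L_s\hat\rho_n]\|\le C_1s$. For $s\le1$, Taylor expansion shows that $(1-\mathcal L_s)X$ is negligible when $\zeta^*<\eta s$. For the other terms we use $\|[e_j,(1-\mathcal L_s)X]\|_1\le C\|[e_j,X]\|_1$.

The number of singular values of $[e_j,\hat\rho_n]$ above $2C_1s$ is therefore

$$\lesssim(\ell_0s)^{-1}\,\#\{X:\zeta^*\ge\eta s\}.$$

Multiply by $s^\gamma$ and sum over dyadic $s\in[\hbar,1]$. The smaller singular values contribute at most $C\hbar^{\gamma-1}\|[e_j,\hat\rho_n]\|_1$, and every $\zeta^*\gtrsim\hbar$. Altogether ${\rm Tr}|[e_j,\hat\rho_n]|^\gamma\lesssim\ell_0^{-C}\sum(\zeta^*)^{\gamma-1}$.

In both cases $\chi_\gamma^\gamma\lesssim\ell_0^{-C}e^{n[P(\gamma)+C\delta]}$. Taking $\delta$ and $M/\ln(1/\hbar)$ small proves part (1).

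We turn to the lower bound. For every ergodic $\mu$ with $\lambda=\lambda(\mu)$ and $0<\tau\lambda<1$, we show that

$$\liminf E\ge\tau\,[h_\mu+(\gamma-1)\lambda].\tag{9}$$

Katok's theorem, in the form of Theorem 3.3 of Ref. [20], gives a compact hyperbolic set with topological entropy above $h_\mu-\delta$. On it, $\|Df^k\|$ lies between constant multiples of $e^{(\lambda\pm\delta)k}$. If $\mu$ is periodic, we take its orbit. By continuity, products of $k$ derivative matrices taken near an orbit of this set have norm at most $Ce^{(\lambda+2\delta)k}$.

Choose $e^{n(h_\mu-2\delta)}$ points of the set whose orbits of length $n$ are separated by a fixed distance. Since $\rho$ is spanning, each has a lift $x$ at which $Df^n(x)$ maps the Hamiltonian vector field of $\rho$ to a vector of length at least $ce^{(\lambda-\delta)n}$.

As in Ref. [8], we work at the middle time $m=\lfloor n/2\rfloor$. Put $A=\rho\circ f^{-m}$ and $B=e^{2\pi ix_j}\circ f^{n-m}$. Around each $f^mx$ take a disc of radius $e^{-(\lambda/2+6\delta)n}$. Orbits through the disc stay within $Ce^{-5\delta n}$ of the central orbit, so the discs are disjoint. Telescoping the matrix products shows that $Df^n$ varies among these orbits by $O(e^{(\lambda-3\delta)n})$. For at least one $j$, we obtain a set $\Omega$ with

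$$|\Omega|\ge ce^{n(h_\mu-\lambda-14\delta)},\qquad|\{B,A\}|\ge ce^{(\lambda-\delta)n}\ \text{ on }\Omega .\tag{10}$$

The commutator $[e_j,\hat\rho_n]$ is unitarily equivalent to $\mathcal C=[\hat B,\hat A]$, where $\hat A=U^m\hat\rho U^{-m}$ and $\hat B=U^{m-n}e_jU^{n-m}$. Put $\zeta=\hbar^{1/2}e^{(\lambda+2\delta)n/2}$. For small $\delta$ this is a positive power of $\hbar$, and we choose $N$ so that $\eta$ is a much smaller power.

Let $\psi$ lie within $\hbar^{1/2}$ of $y\in\Omega$. Apply Lemma 3 block by block, backward for $\hat A$ and forward for $\hat B$, and Taylor expand the observable at the endpoint. This gives

$$(\hat A-A(y))\psi=\nabla A(y)\cdot(\hat x-y)\psi+O(\zeta^2/\eta),$$

and likewise for $\hat B$ and $\hat B^*$. Here and below $O$ is meant in the sense of $\lesssim$. The linear terms have norm $\lesssim\zeta$ and, after division by $\zeta$, again lie within $\hbar^{1/2}$ of $y$. For the coherent state $|y\rangle$ it follows that

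$$\langle y|\mathcal C|y\rangle=i\hbar\{B,A\}(y)+O(\zeta^3/\eta),\qquad\|\mathcal C^*|y\rangle\|\lesssim\zeta^2/\eta .$$

Because $\tau\lambda<1$, the error is smaller than the main term when $\delta$ and $N/\ln(1/\hbar)$ are small. Thus $|\langle y|\mathcal C|y\rangle|\ge2s$ on $\Omega$, with $s=c'\hbar e^{(\lambda-\delta)n}$.

Let $Q$ be the spectral projection of $|\mathcal C|$ above $s$. Then $2s\le s+\|\mathcal C^*|y\rangle\|\,\|Q|y\rangle\|$, so $\|Q|y\rangle\|\gtrsim\eta e^{-3\delta n}$ on $\Omega$. The coherent-state resolution of the identity yields

$${\rm Tr}\,Q\gtrsim\hbar^{-1}\eta^2e^{n(h_\mu-\lambda-20\delta)} .$$

Since ${\rm Tr}|\mathcal C|^\gamma\ge s^\gamma\,{\rm Tr}\,Q$, Eq. (9) follows on letting $\delta$ and $N/\ln(1/\hbar)$ tend to zero.

Parts (2) and (3) now follow from convexity. Near-maximizers in Eq. (2), at orders increasing to $\nu$, have $\lambda(\mu)\to P'(\nu^-)$ and $h_\mu+(\nu-1)\lambda(\mu)\to P(\nu)$. Hence, for $\tau<\tau_\nu<\infty$,

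$$\liminf E\ge\tau P(\nu)+(\gamma-\nu)\,\tau/\tau_\nu .\tag{11}$$

Taking $\nu=\gamma$ and using Eq. (3) proves the first half of part (2). If $\tau>\tau_\gamma$, some $\nu<\gamma$ has $\tau P(\nu)+\gamma-\nu<\tau P(\gamma)$, and Eq. (3) proves the second half. For part (3), apply Eq. (11) at orders $\nu'\uparrow\nu$, for which $\tau_{\nu'}>\tau$ and $\tau_{\nu'}\to\tau$. The limit matches Eq. (3). This completes the proof of the theorem.

The same estimates identify $\lambda_\gamma$, when positive, with the classical exponent of Ref. [1]. Lemma 1 on coordinate lines bounds $\int|\nabla(\rho\circ f^{-n})|^\gamma$ above by $Ce^{n[P(\gamma)+\delta]}$. Equation (10) gives the matching lower bound.

The theorem also locates the onset of saturation, where $\chi_\gamma$ reaches its largest possible order $1/\hbar$. Put $\lambda_0=\lim_{\gamma\to0}\lambda_\gamma$. For $\tau\lambda_0<1$, Eq. (3) with small $\nu$ keeps $\chi_\gamma$ below $1/\hbar$ by a power of $\hbar$. If $\lambda_0>0$, Eq. (11) shows that this power tends to zero as $\tau\uparrow1/\lambda_0$.

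The number $\lambda_0$ is the essential supremum of the ordinary Lyapunov exponent with respect to area. Pesin's formula gives one inequality. For the other, when $\lambda_0>0$, near-maximizers at orders tending to zero have entropies and exponents with a common limit point $L\ge\lambda_0$. Theorem C of Ref. [11], in its $C^\infty$ form, then gives an invariant measure $\mu_1$ and $\beta\in(0,1]$ with $\beta\lambda(\mu_1)=L\le\beta h_{\mu_1}$. By Ruelle's inequality, some ergodic component has $h=\lambda\ge\lambda_0$. It satisfies the entropy formula for both $f$ and $f^{-1}$, and so is absolutely continuous [21].

Three examples show what these results mean for $\chi_2$. For the cat map, $P(\gamma)=\gamma\lambda$. Growth at rate $\lambda$ lasts until $\ln(1/\hbar)/\lambda$, when $\chi_2$ is of order $1/\hbar$, in agreement with the computations of Ref. [1]. The faster-than-classical growth seen there at short times cannot increase the exponent in any of our systems, by part (1).

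For a hyperbolic perturbation of the cat map, $P$ is analytic and is strictly convex unless it is linear [22]. In the strictly convex case, $\tau_2<1/\lambda_2$, so exponential growth ends before the time proposed in Ref. [5]. Throughout $\tau_2\le\tau<1/\lambda_0$,

$$\chi_2^2=\hbar^{-E_2(\tau)+o(1)},\qquad E_2(\tau)=\min_{0<\nu\le2}\,[\tau P(\nu)+2-\nu].$$

Inverting this Legendre transform recovers every $\lambda_\nu$ with $0<\nu\le2$ from one quantal curve.

For the integrable Hamiltonian $H=(\cos2\pi q+\cos2\pi p)/4\pi^2$, only the saddles have a positive exponent, and $P(\gamma)=\max(0,\gamma-1)$. Hence $\chi_2$ grows at rate $1/2$ until $n=\ln(1/\hbar)$, although there is no chaos. Equation (3) with $\nu=1$ keeps it below $\hbar^{-1/2-o(1)}$ at all logarithmic times. The same ceiling holds for every map of zero topological entropy, so exceeding it by a power of $\hbar$ certifies classical chaos.

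To summarize, the generalized Lyapunov exponents govern quantal distributions for every positive order, without any assumption on the type of classical motion. They fix the growth rate and its break time, bound all later growth, and locate the onset of saturation. The results concern exponents rather than prefactors, and are restricted to smooth systems with one degree of freedom. After the break time, where $P$ has a corner or an affine piece, the upper and lower bounds obtained here need not coincide.

**References**

[1] A. K. Pattanayak and P. Brumer, Phys. Rev. E **56**, 5174 (1997).

[2] H. Fujisaka, Prog. Theor. Phys. **70**, 1264 (1983); C. Beck and F. Schlögl, *Thermodynamics of Chaotic Systems* (Cambridge, 1993).

[3] E. B. Rozenbaum, S. Ganeshan and V. Galitski, Phys. Rev. Lett. **118**, 086801 (2017).

[4] T. Xu, T. Scaffidi and X. Cao, Phys. Rev. Lett. **124**, 140602 (2020).

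[5] S. Pappalardi and J. Kurchan, arXiv:2212.10123.

[6] J. Cotler and F. Hernández, arXiv:2608.27350.

[7] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).

[8] G. Rivière, Duke Math. J. **155**, 271 (2010); S. Dyatlov, L. Jin and S. Nonnenmacher, J. Amer. Math. Soc. **35**, 361 (2022).

[9] Y. Yomdin, Israel J. Math. **57**, 285 (1987).

[10] O. S. Kozlovski, Ergodic Theory Dynam. Systems **18**, 405 (1998); Y. Zang, arXiv:2602.10033.

[11] J. Buzzi, S. Crovisier and O. Sarig, Invent. Math. **230**, 767 (2022); arXiv:2103.02400.

[12] D. Burguet, Invent. Math. **235**, 1019 (2024).

[13] P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982), Chap. 9.

[14] S. Newhouse, Ann. of Math. **129**, 215 (1989).

[15] F. Ledrappier and P. Walters, J. London Math. Soc. **16**, 568 (1977). A factor map whose fibers have zero topological entropy preserves the entropy of invariant measures.

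[16] C. Fefferman, Bull. Amer. Math. Soc. **9**, 129 (1983); S. Dyatlov and J. Zahl, Geom. Funct. Anal. **26**, 1011 (2016).

[17] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[18] J. Wei and E. Norman, J. Math. Phys. **4**, 575 (1963).

[19] C. A. McCarthy, Israel J. Math. **5**, 249 (1967).

[20] A. Katok, Publ. Math. IHÉS **51**, 137 (1980); A. Avila, S. Crovisier and A. Wilkinson, arXiv:1709.04983. The theorem number refers to the latter.

[21] F. Ledrappier and L.-S. Young, Ann. of Math. **122**, 540 (1985).

[22] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978).
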